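\documentclass[]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{thm*}{Theorem}
\newtheorem*{conj*}{Conjecture}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem*{claim}{Claim}

\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ch}{\operatorname{CH}}
\newcommand{\gch}{\operatorname{GCH}}
\newcommand{\ma}{\operatorname{MA}}
\newcommand{\zfc}{\operatorname{ZFC}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\rest}{\restriction}

\title{Must an uncountably chromatic graph have a strong edge coloring?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

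\begin{abstract}
Erd\H{o}s, Galvin, and Hajnal conjectured that the edges of any graph of chromatic number $\omega_1$ can be colored with $\omega_1$ colors so that, whenever the vertices are split into countably many pieces, some piece contains edges of all colors. Hajnal and Komj\'ath showed that this is consistent. Adapting the preservation method of Avraham and Shelah, in the form developed by Kostana, we show that the conjecture is not provable in $\zfc$, even for two colors. It is consistent with $\gch$ and $\diamondsuit$ that some graph of size and chromatic number $\omega_1$ splits into countably many monochromatic sets under every finite coloring of its edges.
\end{abstract}

\section{Introduction}
\subsection{History and Motivation}

A graph is uncountably chromatic if every partition of its vertices into countably many pieces leaves an edge inside some piece. One can ask for more: to color the edges in advance, so that some piece must contain an edge of \emph{every} color. Let us call such an edge coloring \emph{strong}. The following problem comes from the work of Erd\H{o}s, Galvin, and Hajnal \cite{egh} on set systems of large chromatic number. We state it as in \cite{hk}.

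\begin{conj*}[Erd\H{o}s--Galvin--Hajnal]
Every graph of chromatic number $\omega_1$ has a strong edge coloring with $\omega_1$ colors.
\end{conj*}

For the complete graph on $\omega_1$ this is true in $\zfc$, by Todor\v{c}evi\'c's theorem $\omega_1\not\rightarrow[\omega_1]^2_{\omega_1}$ \cite{tod}. For arbitrary graphs, there is a consistency result.

\begin{thm*}[Hajnal--Komj\'ath, \cite{hk}]
The Erd\H{o}s--Galvin--Hajnal conjecture is consistent with $\zfc$.
\end{thm*}

As far as we know, it has remained open whether the conjecture, or even its version for two colors, is a theorem of $\zfc$. The closest negative result known to us concerns orientations.

\begin{thm*}[D. Soukup, \cite{soukup}]
It is independent of $\zfc$ whether every graph of size and chromatic number $\omega_1$ has an orientation whose vertices cannot be covered by countably many acyclic sets.
\end{thm*}

An orientation of a graph on $\omega_1$ is an edge coloring with two colors, ``up'' and ``down'', and every monochromatic set is acyclic. Asking for monochromatic pieces is much more demanding, since any two edges of different colors spoil a piece. Nevertheless, we prove in Section 4

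\begin{thm*}
It is consistent with $\zfc+\gch+\diamondsuit$ that there is a graph of size and chromatic number $\omega_1$ which, for every coloring of its edges with finitely many colors, is a union of countably many monochromatic sets.
\end{thm*}

This graph has no strong coloring with two or more colors, so the conjecture is independent of $\zfc$. In Section 3 we obtain such a graph together with $2^\omega=\omega_2$ and Martin's Axiom for $\sigma$-linked posets. In Section 5 we show that, for graphs of the kind we use, neither ``finitely many'' nor $\diamondsuit$ can be improved in the obvious way.

The plan of the proof comes from Kostana's paper \cite{kostana}, which builds on \cite{as} and \cite{ars}. There one starts from a structure that is \emph{rectangular}: every uncountable family of disjoint tuples has two members that are alike. One then singles out the forcings preserving this property, and shows that they can be iterated and that they suffice to add homogeneous sets. In the resulting model a rectangular structure with finitely many symmetric relations is a countable union of monochromatic sets, and their color is the one that appears on every uncountable set (\cite{kostana}, Sec.~5).

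In \cite{kostana} the coloring is a part of the structure. We have to deal with all colorings, and for an arbitrary coloring there is no single color to aim at. We therefore localize the method at a countable elementary submodel $M$. Rectangularity is replaced by the demand that the vertex $M\cap\omega_1$ has neighbours resembling it as closely as $M$ can express. One of two colors is always carried by enough of these neighbours. This color depends on $M$, so it is chosen by the $M$-generic condition, and we iterate with countable supports.

\subsection{Acknowledgements}

Several other ingredients are borrowed. Graphs given by ladder systems, and the use of $\diamondsuit$ to make them uncountably chromatic, are due to Hajnal and M\'at\'e \cite{hm}. Our poset is modelled on the posets for ladder systems used by Avraham, Devlin, and Shelah \cite{ads}, who made all such graphs countably chromatic in a model of $\ch$. The iteration argument is Shelah's proof that properness is preserved \cite{shelah}, in the format of \cite{abraham}, with one extra step. The preservation of $\diamondsuit$ is a standard argument of Shelah.

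\section{Preliminaries}

Given an edge coloring $c$ of a graph, a set of vertices is \emph{monochromatic} if $c$ is constant on the edges with both ends in this set. By a \emph{model} we mean a countable elementary submodel of some large $H(\theta)$. For forcing terminology we follow \cite{abraham}. A \emph{partial function} is always a partial function from $\omega_1$ to $\omega_1$.

\begin{defin}
Let $S\subseteq\omega_1$ be a stationary set of limit ordinals. A \emph{ladder system} on $S$ is a sequence $\eta=(\eta_\delta|\;\delta\in S)$, where $\eta_\delta$ is a cofinal subset of $\delta$ of order type $\omega$. The \emph{ladder graph} $\Gamma_\eta$ has vertex set $\omega_1$ and edges $\{\alpha,\delta\}$ for $\delta\in S$, $\alpha\in\eta_\delta$.
\end{defin}

We put $\eta_\delta=\emptyset$ for $\delta\notin S$, and write $c(\alpha,\delta)$ for the color of the edge $\{\alpha,\delta\}$. Note that $\eta_\delta\cap\gamma$ is finite whenever $\gamma<\delta$. Finitely many unwanted edges below each vertex will do no harm, for the following reason.

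\begin{lem}\label{greedy}
If $E_\delta\subseteq\delta$ is finite for each $\delta<\omega_1$, then there is $e:\omega_1\rightarrow\omega$ such that $e(\alpha)\neq e(\delta)$ whenever $\alpha\in E_\delta$.
\end{lem}

\begin{proof}
Choose $e(\delta)\in\omega\setminus e[E_\delta]$ by recursion on $\delta$.
\end{proof}

We will use the basic facts about proper iterations.

\begin{fact}[Shelah; \cite{shelah}, Ch.~III, \cite{abraham}, Sec.~2]\label{standard}
Countable support iterations of proper posets are proper. Assume $\gch$, and suppose that such an iteration has length $\omega_2$ and that each iterand is forced to have size at most $\omega_1$. Then $\PP_\xi$ forces $\ch$ for each $\xi<\omega_2$, and $\PP_{\omega_2}$ is $\omega_2$-c.c. and forces $2^\kappa=\kappa^+$ for all uncountable $\kappa$. Every subset of $\omega_1$ in the final extension belongs to an intermediate extension.
\end{fact}

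In particular, the usual bookkeeping lets us treat each subset of $\omega_1$ from the final extension at some stage of the iteration.

\section{Following Avraham and Shelah}

\subsection{Reflecting Models}

Throughout this section $\eta$ is a ladder system on $S$, and all models contain $\eta$. We begin with our substitute for alike tuples.

\begin{defin}\label{twin}
Let $\delta\in S$, and let $h$ be a partial function.
\begin{itemize}
\item An ordinal $\alpha$ is an \emph{$h$-twin} of $\delta$ if
\begin{itemize}
\item[T1] $\alpha\in\eta_\delta\cap S\cap\dom h$,
\item[T2] $\eta_\delta\cap\alpha$ is an initial segment of $\eta_\alpha$,
\item[T3] $h(\alpha)<\min(\eta_\delta\setminus(\alpha+1))$.
\end{itemize}
\item A model $M$ is \emph{reflecting} if $\delta=M\cap\omega_1$ belongs to $S$, and $\delta$ has an $h$-twin for every partial function $h\in M$ with $\delta\in\dom h$.
\item The system $\eta$ is \emph{reflecting} if for every large regular $\theta$, each element of $H(\theta)$ belongs to a reflecting model $M\prec H(\theta)$.
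\end{itemize}
\end{defin}

\begin{lem}\label{edge}
If $M$ is reflecting and $g:\omega_1\rightarrow\omega$ belongs to $M$, then $g$ is constant on some edge of $\Gamma_\eta$.
\end{lem}

\begin{proof}
Let $\delta=M\cap\omega_1$, and let $h$ be the zero function on $g^{-1}(g(\delta))$. Then $h\in M$, since $g(\delta)\in\omega$. Any $h$-twin $\alpha$ of $\delta$ is adjacent to $\delta$, and $g(\alpha)=g(\delta)$.
\end{proof}

The next lemma selects the color. It plays the role of Lemma 5.2 of \cite{kostana}.

\begin{lem}\label{color}
Let $M$ be reflecting, let $\delta=M\cap\omega_1$, and let $c$ be an edge coloring of $\Gamma_\eta$ with colors $0,1$. There is $i<2$ such that for every partial function $h\in M$ with $\delta\in\dom h$, and every $\gamma<\delta$, there is an $h$-twin $\alpha>\gamma$ of $\delta$ with $c(\alpha,\delta)=i$.
\end{lem}

\begin{proof}
Otherwise, for each $i<2$ fix a counterexample $h_i,\gamma_i$. Define $h(\alpha)=\max\{h_0(\alpha),h_1(\alpha)\}$ for all $\alpha\in\dom h_0\cap\dom h_1$ above $\gamma_0$ and $\gamma_1$. Then $h\in M$ and $\delta\in\dom h$, so $\delta$ has an $h$-twin $\alpha$. It is both an $h_0$-twin and an $h_1$-twin, so $c(\alpha,\delta)$ can be neither $0$ nor $1$.
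\end{proof}

\begin{prop}\label{exists}
If $\diamondsuit(S)$ holds, then there is a reflecting ladder system on $S$.
\end{prop}

\begin{proof}
Fix sets $A_\delta\subseteq\delta^3$, for $\delta\in S$, such that every $A\subseteq\omega_1^3$ satisfies $A\cap\delta^3=A_\delta$ for stationarily many $\delta\in S$. We define $\eta_\delta$ by recursion on $\delta\in S$. Enumerate $\delta$ as $\{\xi_k|\;k<\omega\}$, and put
$$g_k=\{(\alpha,\beta)|\;(\xi_k,\alpha,\beta)\in A_\delta\}.$$
We choose ordinals $b_k<\alpha_k<\delta$, starting from $b_0=0$. At step $k$, let $s_k=\{\alpha_j|\;j<k\}$.
\begin{itemize}
\item Suppose that $g_k$ is a function, and that there is $\alpha\in S\cap\dom g_k$ such that $\alpha>b_k$ and $s_k$ is an initial segment of $\eta_\alpha$. Let $\alpha_k$ be the least such $\alpha$, and put $b_{k+1}=\max\{\alpha_k,g_k(\alpha_k),\xi_k\}$.
\item Otherwise put $\alpha_k=b_k+1$ and $b_{k+1}=\max\{\alpha_k,\xi_k\}$.
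\end{itemize}
The sequence $(\alpha_k)$ is increasing and cofinal in $\delta$. Let $\eta_\delta=\{\alpha_k|\;k<\omega\}$.

Given $x\in H(\theta)$, take a continuous increasing chain $(M_\nu|\;\nu<\omega_1)$ of models containing $x$ and $\eta$, whose union includes $\omega_1$. List the partial functions in this union as $(h_\xi|\;\xi<\omega_1)$. For club many $\delta$ we have $M_\delta\cap\omega_1=\delta$, and the partial functions in $M_\delta$ are exactly the $h_\xi$ with $\xi<\delta$. Choose such a $\delta\in S$ for which
$$A_\delta=\{(\xi,\alpha,\beta)\in\delta^3|\;h_\xi(\alpha)=\beta\}.$$

We check that $M_\delta$ is reflecting. Let $h\in M_\delta$ be a partial function with $\delta\in\dom h$, and find $k$ with $h=h_{\xi_k}$. Since $h\in M_\delta$, we have $g_k=h\rest\delta$. The statement
$$\exists\,\alpha\in S\cap\dom h\quad(\alpha>b_k\text{ and $s_k$ is an initial segment of }\eta_\alpha)$$
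is witnessed by $\delta$ itself, and its parameters are in $M_\delta$. So it has a witness below $\delta$, and the first case occurred at step $k$. Now $\eta_\delta\cap\alpha_k=s_k$ and $h(\alpha_k)\le b_{k+1}<\alpha_{k+1}$, so $\alpha_k$ is an $h$-twin of $\delta$.
\end{proof}

\subsection{Forcing Monochromatic Decompositions}

We now isolate the posets that we are allowed to use. They correspond to the $(\mathcal{X},c)$-c.c. posets of \cite{kostana}.

\begin{defin}
A poset $\QQ$ is \emph{$\eta$-proper} if it is proper, and for all sufficiently large regular $\theta$, every reflecting $M\prec H(\theta)$ with $\QQ\in M$, and every $p\in\QQ\cap M$, there is an $(M,\QQ)$-generic $q\le p$ forcing that $M[\dot G]$ is reflecting.
\end{defin}

\begin{prop}\label{chromatic}
If $\eta$ is reflecting and $\QQ$ is $\eta$-proper, then $\QQ$ forces that $\Gamma_\eta$ has chromatic number $\omega_1$.
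\end{prop}

\begin{proof}
Suppose that $p\Vdash\dot g:\omega_1\rightarrow\omega$. Take a reflecting $M$ containing $\QQ$, $p$, $\dot g$, and take $q\le p$ forcing that $M[\dot G]$ is reflecting. By Lemma \ref{edge}, applied in the extension, $q$ forces that $\dot g$ is constant on some edge.
\end{proof}

\begin{prop}\label{linked}
Every $\sigma$-linked poset is $\eta$-proper.
\end{prop}

\begin{proof}
Let $M$ be reflecting with $\QQ\in M$, let $\delta=M\cap\omega_1$, and fix in $M$ a decomposition of $\QQ$ into linked sets $L_n$, $n<\omega$. Since $\QQ$ is c.c.c., every condition is $(M,\QQ)$-generic. Let $\dot h\in M$ be a name for a partial function, and suppose that $r\in L_n$ forces $\delta\in\dom\dot h$ and decides $\dot h(\delta)$. Let $H(\alpha)$ be the least $\beta$ such that some member of $L_n$ forces $\dot h(\alpha)=\beta$, if there is one. Then $H\in M$ and $\delta\in\dom H$. Take an $H$-twin $\alpha$ of $\delta$, and $r'\in L_n$ forcing $\dot h(\alpha)=H(\alpha)$. A common extension of $r$ and $r'$ forces that $\alpha$ is an $\dot h$-twin of $\delta$. By density, every condition forces that $M[\dot G]$ is reflecting.
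\end{proof}

Fix an edge coloring $c$ of $\Gamma_\eta$ with colors $0,1$. We want to split $\omega_1$ into two parts, so that the edges inside the part number $i$ have color $i$, with finitely many exceptions below each vertex.

\begin{defin}
The poset $\QQ(c)$ consists of all functions $p:\gamma\rightarrow2$, where $\gamma<\omega_1$ is zero or a successor, such that for each $\delta\in S\cap\dom p$ the set
$$E^p_\delta=\{\alpha\in\eta_\delta|\;p(\alpha)=p(\delta)\text{ and }c(\alpha,\delta)\neq p(\delta)\}$$
is finite. It is ordered by reversed inclusion.
\end{defin}

\begin{lem}\label{extend}
Let $p\in\QQ(c)$, let $\dom p\le\gamma<\omega_1$, and let $t$ be a finite function from a subset of $(\gamma+1)\setminus\dom p$ to $2$. There is $q\le p$ with $\dom q=\gamma+1$ and $t\subseteq q$.
\end{lem}

\begin{proof}
We use induction on $\gamma$, for all $p$ and $t$ at once. We can assume that $\gamma\in\dom t$, and we put $v=t(\gamma)$. If $\gamma$ is not a limit ordinal, extend $p$ to a condition with domain $\gamma$ that includes $t\rest\gamma$, and add the pair $(\gamma,v)$. This gives a condition, because $\gamma\notin S$.

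If $\gamma$ is a limit ordinal, then $\dom p<\gamma$. Choose an increasing sequence $(\gamma_n)$ cofinal in $\gamma$, with $\gamma_0\ge\dom p$. By the inductive hypothesis there are conditions $p\ge p_0\ge p_1\ge\ldots$ such that $\dom p_n=\gamma_n+1$, $p_n$ agrees with $t$, and $p_n$ takes the value $1-v$ at all points of $\eta_\gamma\cap\dom p_n$ outside $\dom p\cup\dom t$. Put $q=\bigcup_np_n\cup\{(\gamma,v)\}$. Only finitely many points of $\eta_\gamma$ have the value $v$, so $q$ is a condition.
\end{proof}

For $p\in\QQ(c)$, a finite $s\subseteq\omega_1$, and $j<2$, we fix an extension $p[s,j]$ of $p$ that takes the value $j$ on $s\setminus\dom p$, and whose domain is the least ordinal including $\dom p\cup s$. When working with a model containing $\QQ(c)$, we take this operation to be an element of the model.

\begin{prop}\label{decomposition}
$\QQ(c)$ adds a partition of $\omega_1$ into countably many $c$-monochromatic sets.
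\end{prop}

\begin{proof}
By Lemma \ref{extend}, the union of the generic filter is a function $f:\omega_1\rightarrow2$, and all the sets $E^f_\delta$ are finite. Choose $e:\omega_1\rightarrow\omega$ for these sets as in Lemma \ref{greedy}. If $\alpha\in\eta_\delta$, $f(\alpha)=f(\delta)$, and $e(\alpha)=e(\delta)$, then $\alpha\notin E^f_\delta$, so $c(\alpha,\delta)=f(\delta)$. Hence each set $f^{-1}(i)\cap e^{-1}(n)$ is monochromatic.
\end{proof}

The following is the main step of the proof.

\begin{prop}\label{main}
$\QQ(c)$ is $\eta$-proper.
\end{prop}

\begin{proof}
Let $M$ be a model containing $\QQ(c)$, let $p_0\in\QQ(c)\cap M$, and let $\delta=M\cap\omega_1$. If $M$ is reflecting, let $i$ be the color given by Lemma \ref{color}. Otherwise let $i=0$. We build conditions $p_0\ge p_1\ge\ldots$ in $M$, maintaining
\begin{equation}\tag{$*$}
\text{if $\alpha\in\eta_\delta\cap(\dom p_k\setminus\dom p_0)$ and $p_k(\alpha)=i$, then $c(\alpha,\delta)=i$.}
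\end{equation}
There are countably many tasks, of two kinds, and we treat one at each step. At step $k$ we abbreviate $p_k[s,1-i]$ by $p^s$.

\paragraph{Meeting a dense set $D\in M$.} Working in $M$, choose for each finite $s\subseteq\omega_1$ a condition $r_s\le p^s$ in $D$. By elementarity there is $\gamma<\delta$ such that $\dom r_s<\gamma$ for all finite $s\subseteq\gamma$. Let $s=\eta_\delta\cap\gamma$. This set is finite, so $p_{k+1}=r_s$ belongs to $M$. Each point of $\eta_\delta$ in $\dom p_{k+1}\setminus\dom p_k$ lies in $s$, and gets the value $1-i$. So $(*)$ is preserved.

\paragraph{Treating a name $\dot h\in M$ for a partial function.} These tasks are used only if $M$ is reflecting. We arrange that $p_{k+1}$ forces either that $\delta\notin\dom\dot h$, or that $\delta$ has an $\dot h$-twin.

Suppose first that $p^s\Vdash\delta\notin\dom\dot h$ for some finite initial segment $s$ of $\eta_\delta$. Put $p_{k+1}=p^s$. Again all new points of $\eta_\delta$ lie in $s$, so $(*)$ is preserved.

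Suppose now that there is no such $s$. Let $Y$ be the set of all $\alpha\in S$ such that for every finite initial segment $s$ of $\eta_\alpha$ there are $r(\alpha,s)\le p^s$ and $\beta(\alpha,s)<\omega_1$ with
$$r(\alpha,s)\Vdash\text{``$\alpha\in\dom\dot h$ and $\dot h(\alpha)=\beta(\alpha,s)$''}.$$
Then $Y\in M$, and $\delta\in Y$ by our assumption. Choose the functions $r$ and $\beta$ in $M$. For $\alpha\in Y$, let $H(\alpha)$ be the supremum of the countably many ordinals $\dom r(\alpha,s)$ and $\beta(\alpha,s)$. Then $H\in M$ is a partial function with $\delta\in\dom H$. By the choice of $i$, there is an $H$-twin $\alpha$ of $\delta$ with $c(\alpha,\delta)=i$. By T2, the set $s=\eta_\delta\cap\alpha$ is a finite initial segment of $\eta_\alpha$, so we can put
$$p_{k+1}=r(\alpha,s)\in M.$$
By T3, we have $\eta_\delta\cap\dom p_{k+1}\subseteq s\cup\{\alpha\}$. The new points in $s$ get the value $1-i$. We have no control over the value at $\alpha$, but we do not need any, since $c(\alpha,\delta)=i$. So $(*)$ is preserved. Moreover, $p_{k+1}$ forces $\dot h(\alpha)\le H(\alpha)$, and hence that $\alpha$ is an $\dot h$-twin of $\delta$.

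\bigskip
This completes the construction. The domains of the $p_k$ are below $\delta$, and by Lemma \ref{extend} and density they are cofinal in $\delta$. Put
$$q=\bigcup_{k<\omega}p_k\cup\{(\delta,i)\}.$$
By $(*)$, the set $E^q_\delta$ is included in the finite set $\eta_\delta\cap\dom p_0$, so $q$ is a condition. It is $(M,\QQ(c))$-generic, which proves properness. If $M$ is reflecting, then the tasks of the second kind ensure that $q$ forces $M[\dot G]$ to be reflecting.
\end{proof}

\subsection{Iterations}

\begin{prop}\label{iteration}
Countable support iterations of $\eta$-proper posets are $\eta$-proper.
\end{prop}

\begin{proof}
Let $(\PP_\xi,\dot\QQ_\xi|\;\xi<\lambda)$ be such an iteration. It is proper by Fact \ref{standard}. Let $M$ be a reflecting model containing the iteration, and let $\delta=M\cap\omega_1$. It suffices to prove the following, and to apply it with $\xi=0$ and $\zeta=\lambda$.

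\begin{claim}
Let $\xi\le\zeta\le\lambda$, with $\xi,\zeta\in M$. Suppose that $q\in\PP_\xi$ is $(M,\PP_\xi)$-generic, $\dot p$ is a $\PP_\xi$-name, and
$$q\Vdash\text{``$M[\dot G_\xi]$ is reflecting, $\dot p\in\PP_\zeta\cap M$, and $\dot p\rest\xi\in\dot G_\xi$''}.$$
Then there is an $(M,\PP_\zeta)$-generic $q^+$, with $q^+\rest\xi=q$, forcing that $\dot p\in\dot G_\zeta$ and that $M[\dot G_\zeta]$ is reflecting.
\end{claim}

We use induction on $\zeta$, and we can assume that $\xi<\zeta$. If $\zeta=\zeta'+1$, the inductive hypothesis reduces the problem to the case $\xi=\zeta'$. We then let $q^+(\xi)$ be a name for a condition given by the $\eta$-properness of $\QQ_\xi$, applied in $V[G_\xi]$ to the model $M[G_\xi]$ and the condition $p(\xi)$.

Let $\zeta$ be a limit ordinal. Choose $\xi=\xi_0<\xi_1<\ldots$ in $M$, cofinal in $M\cap\zeta$. List the dense open subsets of $\PP_\zeta$ in $M$ as $(D_n)$, and the $\PP_\zeta$-names in $M$ for partial functions as $(\dot h_n)$. Starting from $q_0=q$ and $\dot p_0=\dot p$, we define $q_n\in\PP_{\xi_n}$ and $\PP_{\xi_n}$-names $\dot p_n$ satisfying the hypothesis of the Claim, with $\xi_n$ in place of $\xi$.

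Given $q_n$ and $\dot p_n$, work in $V[G_{\xi_n}]$, where $q_n\in G_{\xi_n}$. Let
$$R_n=\{r\in\PP_\zeta|\;r\le p_n,\ r\rest\xi_n\in G_{\xi_n}\}.$$
Let $H_n(\alpha)$ be the least $\beta$ such that some $r\in R_n$ forces $\dot h_n(\alpha)=\beta$, if there is one. Both $R_n$ and $H_n$ belong to the reflecting model $M[G_{\xi_n}]$. If $\delta\in\dom H_n$, take an $H_n$-twin $\alpha_n$ of $\delta$. By elementarity, there is $r\in R_n\cap M[G_{\xi_n}]$ forcing $\dot h_n(\alpha_n)=H_n(\alpha_n)$. If $\delta\notin\dom H_n$, let $r=p_n$.

The restrictions to $\xi_n$ of those members of $D_n$ that extend $r$ are dense below $r\rest\xi_n$. So there is $p_{n+1}\le r$ in $D_n\cap R_n$, and we can find it in $M[G_{\xi_n}]$. Since $q_n$ is generic, $p_{n+1}\in M$. Back in $V$, let $\dot p_{n+1}$ be a name for this condition. Apply the inductive hypothesis to $q_n$ and $\dot p_{n+1}\rest\xi_{n+1}$ to get $q_{n+1}\in\PP_{\xi_{n+1}}$ with $q_{n+1}\rest\xi_n=q_n$.

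Let $q^+=\bigcup_nq_n$. It forces that the conditions $\dot p_n$ form a decreasing sequence in $M$, and that $\dot p_n\rest\xi_m\in\dot G_{\xi_m}$ for all $n,m$. Their supports are included in $M\cap\zeta$. As in the usual proof of the preservation of properness (\cite{abraham}, Sec.~2), it follows that $q^+$ forces $\dot p_n\in\dot G_\zeta$ for all $n$. In particular, $q^+$ is $(M,\PP_\zeta)$-generic.

Finally, let $q^+\in G_\zeta$, and suppose that $\delta\in\dom h_n$ in $V[G_\zeta]$. Some condition in $G_\zeta$ below $p_n$ forces a value for $\dot h_n(\delta)$. This condition belongs to $R_n$, so $\delta\in\dom H_n$. Since $p_{n+1}\in G_\zeta$, we get $h_n(\alpha_n)=H_n(\alpha_n)$, and so $\alpha_n$ is an $h_n$-twin of $\delta$. Thus $M[G_\zeta]$ is reflecting.
\end{proof}

We can already refute the conjecture in a generic extension.

\begin{thm}\label{first}
It is consistent with $\zfc+\ma(\sigma\text{-linked})+\text{``$2^\omega=\omega_2$''}$ that there is a ladder graph of chromatic number $\omega_1$ which, for every coloring of its edges with finitely many colors, is a union of countably many monochromatic sets.
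\end{thm}

\begin{proof}
Assume $V=L$, and let $\eta$ be given by Proposition \ref{exists}. Form a countable support iteration of length $\omega_2$ whose iterands are the posets $\QQ(c)$ and the $\sigma$-linked posets of size at most $\omega_1$. Since $\ch$ holds in the intermediate extensions, all iterands have size at most $\omega_1$. By Fact \ref{standard}, we can arrange that each edge coloring with two colors from the final extension is treated at some stage. We do the same for each $\sigma$-linked poset of size at most $\omega_1$, given together with its decomposition into linked sets and $\omega_1$ of its dense subsets. This gives $\ma_{\omega_1}(\sigma\text{-linked})$ and $2^\omega=\omega_2$.

By Propositions \ref{linked}, \ref{main}, and \ref{iteration}, the iteration is $\eta$-proper. So $\Gamma_\eta$ has chromatic number $\omega_1$ in the extension, by Proposition \ref{chromatic}. Proposition \ref{decomposition} gives the required decomposition for two colors. A coloring with finitely many colors is coded by finitely many colorings with two colors, and we take the common refinement of their decompositions.
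\end{proof}

\section{A Counterexample with $\gch$ and $\diamondsuit$}

We now leave out the $\sigma$-linked posets, and show that the resulting iteration adds no reals. The point is that $\QQ(c)$ has generic conditions of a second sort, which do not depend on $c$: we give the value $1$ to almost all of $\eta_\delta$, and the value $0$ to $\delta$. These conditions do not preserve reflection, but we use them in a separate argument.

Call a decreasing sequence of conditions from $\PP\cap M$ an \emph{$M$-generic sequence} if it meets every dense open subset of $\PP$ that belongs to $M$.

\begin{lem}\label{noreals}
Let $\PP$ be a countable support iteration of length $\lambda$ whose iterands have the form $\QQ(\dot c_\xi)$. Let $M$ be a model containing the iteration, and let $\delta=M\cap\omega_1$.
\begin{enumerate}
\item If $\delta\notin S$, then every $M$-generic sequence has a lower bound.
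\item In any case, each $p_0\in\PP\cap M$ is the first term of an $M$-generic sequence with a lower bound.
\end{enumerate}
In particular, $\PP$ adds no reals.
\end{lem}

\begin{proof}
Let $(p_k)$ be an $M$-generic sequence. Consider the following property.
\begin{itemize}
\item[$(**)$] For each $\xi\in M\cap\lambda$ and all sufficiently large $k$, the condition $p_{k+1}\rest\xi$ forces that $p_{k+1}(\xi)$ takes the value $1$ at all points of $\eta_\delta\cap(\dom p_{k+1}(\xi)\setminus\dom p_k(\xi))$.
\end{itemize}
We first show that $(**)$ gives a lower bound. Define $q$, with support included in $M\cap\lambda$, by letting $q(\xi)$ be a name for $\bigcup_kp_k(\xi)\cup\{(\delta,0)\}$ if this is a condition, and for $\emptyset$ otherwise. We check by induction on $\xi$ that $q\rest\xi\le p_k\rest\xi$ for all $k$. The supports of the $p_k$ are included in $M$, so only the step from $\xi\in M$ to $\xi+1$ needs an argument.

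For each $k$, the conditions $r$ such that $r\rest\xi$ decides $\dom p_k(\xi)$ form a dense open set in $M$. So some $p_l\rest\xi$ decides this ordinal, and the value is below $\delta$. For each $\gamma<\delta$, the conditions $r$ such that $r\rest\xi\Vdash\gamma\in\dom r(\xi)$ also form a dense open set in $M$, by Lemma \ref{extend}. Hence $q\rest\xi$ forces that $\bigcup_kp_k(\xi)$ is a function with domain $\delta$. By $(**)$, it also forces that this function takes the value $0$ at only finitely many points of $\eta_\delta$. So it forces that $q(\xi)$ is a condition extending all $p_k(\xi)$.

If $\delta\notin S$, then $(**)$ holds vacuously, and this proves 1.

For 2., note that for every $r\in\PP$ and every finite $F\subseteq\lambda$ there is $r'\le r$ such that $r'\rest\xi$ decides $\dom r'(\xi)$ for all $\xi\in F$. Indeed, go through $F$ in decreasing order, and at $\xi$ extend only the part of the condition below $\xi$.

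List the dense open subsets of $\PP$ in $M$ as $(D_k)$, and write $M\cap\lambda$ as an increasing union of finite sets $F_k$. Given $p_k$, work in $M$. For each finite $s\subseteq\omega_1$, let $p^s$ be obtained from $p_k$ by replacing $p_k(\xi)$ with a name for $p_k(\xi)[s,1]$, for all $\xi\in F_k$. Choose $r_s\le p^s$ in $D_k$ such that $r_s\rest\xi$ decides $\dom r_s(\xi)$ for all $\xi\in F_k$, and let $H(s)<\omega_1$ bound the decided values. By elementarity, there is $\gamma<\delta$ such that $H(s)<\gamma$ for all finite $s\subseteq\gamma$. Put $s=\eta_\delta\cap\gamma$ and $p_{k+1}=r_s$. For $\xi\in F_k$, it is forced by $p_{k+1}\rest\xi$ that each point of $\eta_\delta$ in $\dom p_{k+1}(\xi)\setminus\dom p_k(\xi)$ lies in $s$, and so gets the value $1$. The resulting sequence is $M$-generic and satisfies $(**)$.

A lower bound of an $M$-generic sequence decides every name for a real that belongs to $M$. Therefore $\PP$ adds no reals.
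\end{proof}

\begin{lem}\label{diamond}
Let $\PP$ be as in Lemma \ref{noreals}. If $E\subseteq\omega_1\setminus S$ and $\diamondsuit(E)$ holds, then $\PP$ forces $\diamondsuit$.
\end{lem}

\begin{proof}
Fix a $\diamondsuit(E)$-sequence that guesses triples of binary relations on $\omega_1$, and let $(\preceq_\delta,D_\delta,R_\delta)$ be its term at $\delta\in E$. Suppose that $\preceq_\delta$ is a preorder on $\delta>0$ in which all the sets $\{x|\;(x,\nu)\in D_\delta\}$, $\nu<\delta$, are dense. Choose a $\preceq_\delta$-decreasing sequence $(x_k)$ meeting all these sets, and put
$$B_\delta=\{\alpha<\delta|\;\exists k\;(x_k,\alpha)\in R_\delta\}.$$
For all other $\delta<\omega_1$, let $B_\delta=\emptyset$.Let $p$ force that $\dot X\subseteq\omega_1$ and that $\dot C$ is a club. Take a continuous increasing $\omega_1$-chain of models $M_\nu$ containing $p$, $\dot X$, $\dot C$, and the iteration, whose union includes $\omega_1$. List the conditions below $p$ in this union as $(r_x|\;x<\omega_1)$, and the dense open subsets of $\PP$ in it as $(D^\nu|\;\nu<\omega_1)$. Define
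$$x\preceq y\iff r_x\le r_y,\qquad(x,\nu)\in D\iff r_x\in D^\nu,\qquad(x,\alpha)\in R\iff r_x\Vdash\alpha\in\dot X.$$
There is $\delta\in E$ at which $(\preceq,D,R)$ is guessed, such that $M_\delta\cap\omega_1=\delta$, and such that the listed objects in $M_\delta$ are exactly those having an index below $\delta$. Then $(r_{x_k})$ is an $M_\delta$-generic sequence. By Lemma \ref{noreals} it has a lower bound, and this bound forces $\delta\in\dot C$ and $\dot X\cap\delta=B_\delta$. So $(B_\delta|\;\delta<\omega_1)$ is a $\diamondsuit$-sequence in the extension.
\end{proof}

\begin{thm}\label{second}
It is consistent with $\zfc+\gch+\diamondsuit$ that there is a ladder graph of chromatic number $\omega_1$ which, for every coloring of its edges with finitely many colors, is a union of countably many monochromatic sets.
\end{thm}

\begin{proof}
Assume $V=L$, and split the countable limit ordinals into stationary sets $S$ and $E$. Both $\diamondsuit(S)$ and $\diamondsuit(E)$ hold. Let $\eta$ be a reflecting ladder system on $S$. Iterate the posets $\QQ(c)$ with countable supports for $\omega_2$ steps, treating all edge colorings of $\Gamma_\eta$ with two colors. The graph $\Gamma_\eta$ has the required properties in the extension, exactly as in Theorem \ref{first}. By Lemma \ref{noreals} and Fact \ref{standard}, the extension satisfies $\gch$, and by Lemma \ref{diamond} it satisfies $\diamondsuit$.
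\end{proof}

\begin{cor}
Let $2\le\kappa\le\omega_1$. The statement ``every graph of chromatic number $\omega_1$ has a strong edge coloring with $\kappa$ colors'' is independent of $\zfc$. In particular, so is the Erd\H{o}s--Galvin--Hajnal conjecture.
\end{cor}

\begin{proof}
Merging colors in a strong coloring gives a strong coloring. So the statement holds in the model of \cite{hk}, and it implies its own version for two colors. The latter fails in the model of Theorem \ref{second}.
\end{proof}

\section{More About Ladder Graphs}

Theorem \ref{second} gives the negative half of Soukup's theorem in a model of $\gch+\diamondsuit$.

\begin{cor}
It is consistent with $\zfc+\gch+\diamondsuit$ that there is a graph of size and chromatic number $\omega_1$, each orientation of which is a union of countably many acyclic sets.
\end{cor}

\begin{proof}
Color an edge according to whether it points to its larger or to its smaller end. A directed path inside a monochromatic set is strictly monotone, so it cannot close a cycle.
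\end{proof}

The remaining two observations mark the limits of Theorem \ref{second}. First, the number of colors has to be finite.

\begin{prop}
Every uncountably chromatic ladder graph has an edge coloring with $\omega$ colors for which it is not a union of countably many monochromatic sets.
\end{prop}

\begin{proof}
Put $c(\alpha,\delta)=|\eta_\delta\cap\alpha|$. In a monochromatic set each vertex has at most one smaller neighbour. By Lemma \ref{greedy}, a decomposition into countably many such sets would make the graph countably chromatic.
\end{proof}

Second, $\diamondsuit$ cannot be replaced by $\diamondsuit^*$. This is a simple guessing argument in the spirit of \cite{hk} and \cite{soukup}, and we claim no novelty for it.

\begin{prop}
Assume $\diamondsuit^*$. Every uncountably chromatic ladder graph has a strong edge coloring with $\omega_1$ colors.
\end{prop}

\begin{proof}
Fix countable families $\mathcal{A}_\delta\subseteq\omega^\delta$ such that each $g:\omega_1\rightarrow\omega$ satisfies $g\rest\delta\in\mathcal{A}_\delta$ for club many $\delta$. For $\delta\in S$, there are countably many infinite sets of the form $\eta_\delta\cap a^{-1}(n)$, with $a\in\mathcal{A}_\delta$ and $n<\omega$. Choose $c(\cdot,\delta):\eta_\delta\rightarrow\delta$ mapping each of them onto $\delta$.

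Given $g:\omega_1\rightarrow\omega$, let $T$ be the set of $\delta\in S$ for which $\eta_\delta\cap g^{-1}(g(\delta))$ is infinite. Suppose that $T$ is disjoint from a club $C$, where $0\in C$. Choose $e:\omega_1\rightarrow\omega$ that is 1-1 on each interval $[\gamma,\gamma')$ between consecutive points of $C$. Then each $\delta$ has only finitely many $\alpha\in\eta_\delta$ with $g(\alpha)=g(\delta)$ and $e(\alpha)=e(\delta)$. For $\delta\in C$ this holds because $\delta\notin T$, and for $\delta\notin C$ because almost all of $\eta_\delta$ lies in the same interval as $\delta$. By Lemma \ref{greedy} the graph is countably chromatic, a contradiction.

So $T$ is stationary. There is $n$ such that $g(\delta)=n$ and $g\rest\delta\in\mathcal{A}_\delta$ for unboundedly many $\delta\in T$. For each such $\delta$, all colors below $\delta$ appear on edges inside $g^{-1}(n)$. Hence this piece contains edges of all colors.
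\end{proof}

\section{Conclusions}

Uncountable chromatic number alone is too weak, in $\zfc$, to produce a strong coloring. The graph we built obeys a Ramsey theorem for all finite edge colorings, of the kind that \cite{ars} and \cite{kostana} provide for continuous colorings and for the relations of a rectangular structure. Here the sparseness of the graph takes over the role of continuity.

One feature of those papers does not carry over. Full Martin's Axiom holds in their models, while $\ma_{\omega_1}$ makes every ladder graph countably chromatic \cite{hm}. We do not know whether the Erd\H{o}s--Galvin--Hajnal conjecture can fail under $\ma_{\omega_1}$. A counterexample would have to be a graph of a different kind.

\end{document}
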